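# Periodic trains and Ufnarovski's question on algebras of linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ufnarovski asked in 1990 whether the normal words of every finitely presented algebra of linear growth form a regular language. Piontkovski settled the graded case in positive characteristic. We settle the remaining cases. For graded algebras in characteristic zero the answer is yes, so Govorov's rationality conjecture holds for them. Without a grading the answer is no over every field, and even the word problem can be undecidable. One step in the positive result resembles an idea of Ovchinnikov, Pogudin and Scanlon: replace an aperiodic trajectory by a periodic sequence of irreducible varieties. A weighted form of the same idea determines which numbers are dimensions of systems of difference equations, answering a question of Wibmer.

## 1. Introduction

Let $A$ be an associative algebra over a field $k$, generated by a finite set $X$. It has *linear growth* if the words of length at most $n$ span a space of dimension $O(n)$.

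Fix a monomial well-order on words. A word is *normal* if it is not, in $A$, a linear combination of smaller words. The normal words form a basis of $A$. The algebra is *automaton* if they form a regular language for some choice of generators and order.

By *graded* we mean $A=\bigoplus_{n\ge0}A_n$ with $A_0=k$. In this case linear growth means that $\dim A_n$ is bounded. The Hilbert series $\sum_n(\dim A_n)t^n$ is then rational exactly when $\dim A_n$ is eventually periodic.

**Ufnarovski's question** [U, §5.10]. Is every finitely presented algebra of linear growth automaton?

**Govorov's conjecture for linear growth** ([Go]; see [P2, §1]). Every finitely presented graded algebra of linear growth has a rational Hilbert series.

### Previous results

A graded algebra of linear growth is known to have a rational Hilbert series if it is Noetherian, semiprime, coherent or Koszul. The same holds if it is finitely presented and $\operatorname{Tor}_3^A(k,k)$ is finite-dimensional. See [P1, PP].

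The strongest results are due to Piontkovski [P2]. In characteristic $p$, he proved that both statements hold for all graded algebras if and only if $k$ is algebraic over $\mathbb F_p$. In characteristic zero, he proved them for one explicit family of quadratic algebras. He also showed that a general positive answer would imply the Skolem–Mahler–Lech theorem, and he left that general case open.

### New results

**Theorem A.** *Let $A$ be a finitely presented graded algebra of linear growth over a field of characteristic zero. For every finite set of homogeneous generators of positive degree and every degree-lexicographic order, the normal words form a regular language. The function $\dim A_n$ is eventually periodic.*

Together with [P2], this completes the graded case. Both statements hold over $k$ if and only if $k$ has characteristic zero or is algebraic over a finite field.

**Theorem B.** *Over every field there is a finitely presented algebra of linear growth with undecidable word problem. It is not automaton for any finite generating set and any order. Its growth series is irrational for every finite generating set.*

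Our third result concerns a system $F\subseteq k\{y_1,\dots,y_n\}$ of difference polynomials over a difference field $(k,\sigma)$. Let $[F]$ be the ideal generated by all $\sigma^j(F)$, $j\ge 0$, and assume that it is proper. Let $d_i$ be the Krull dimension of the image of $k[y,\sigma y,\dots,\sigma^iy]$ in $k\{y\}/[F]$. Wibmer [W] defined
$$\sigma\text{-}\dim F=\lim_{i\to\infty}\frac{d_i}{i+1},$$
an algebraic version of Gromov's mean dimension. He proved that it is an integer in several cases, and expressed it as a covering density when $F$ is one univariate monomial. He left open which numbers occur.

**Theorem C.** *Over every difference field, the dimensions of finite systems are exactly the nonnegative rational numbers. The dimensions of arbitrary systems are exactly the nonnegative real numbers.*

### Method

Ovchinnikov, Pogudin and Scanlon [OPS] study trajectories of an algebraic correspondence through *trains*. These are trajectories whose entries are irreducible varieties rather than points. Their key observation is that a sufficiently long trajectory forces a periodic train, up to a twist of the coefficients, even when there is no periodic trajectory.

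For Theorem A, the main new step is to encode all high-degree relations of $A$ by a single trajectory of a linear map. This trajectory lies in a periodic train, and the normal words are eventually those computed at the generic points of the train. For Theorem C we prove a weighted version of the observation of [OPS]: the best possible average weight is attained by a periodic train. Theorem B is a separate construction, which shows that Theorem A needs the grading.

## 2. The train of a linear orbit

We use the Skolem–Mahler–Lech theorem [L]: *over a field of characteristic zero, the zero set of a linear recurrence sequence is the union of a finite set and finitely many infinite arithmetic progressions.* Below, all progressions are infinite.

Part (a) of the next lemma is the periodic train of a single orbit. In this deterministic setting it is well known; compare Favre's theorem in [Gi].

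**Lemma 1.** *Let $\Phi$ be a linear endomorphism of a finite-dimensional $k$-vector space $U$, let $x_0\in U$, and put $x_m=\Phi^m(x_0)$.*

*(a) There are $m_0\ge0$, $q\ge1$ and irreducible Zariski closed sets $Y_0,Y_1,\dots,Y_q=Y_0$ with $\overline{\Phi(Y_i)}=Y_{i+1}$ and the following property. For every progression $\Pi\subseteq m_0+i+q\mathbb N$, the set $\{x_m:m\in\Pi\}$ is a dense subset of $Y_i$.*

*(b) Suppose $\operatorname{char}k=0$, and let $G$ be a matrix of polynomial functions on $U$. For all large $m\in m_0+i+q\mathbb N$, the rank of $G(x_m)$ is the generic rank of $G$ on $Y_i$. In particular, it is eventually periodic in $m$.*

*Proof.* (a) Consider the closures of the sets $\{x_m:m\in\Pi\}$, where $\Pi$ ranges over all progressions. By Noetherianity there is a minimal one, $Y_0$, given by some $\Pi=m_0+q\mathbb N$. By minimality, every subprogression gives a dense subset of $Y_0$. Put $Y_i=\overline{\Phi^i(Y_0)}$. Then $Y_q=Y_0$, and continuity gives the density statement for each $Y_i$.

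The map $\Phi^q:Y_0\to Y_0$ has dense image, so it permutes the irreducible components. Some power of it maps each component into itself. A component containing $x_{m_0}$ therefore contains the points of a subprogression, and so equals $Y_0$. Thus all the $Y_i$ are irreducible.

(b) The rank of $G$ at a point of $Y_i$ is at most the generic rank $r$. If $r>0$, choose an $r\times r$ minor $f$ that does not vanish identically on $Y_i$. Composition with $\Phi$ preserves the finite-dimensional space of polynomials of degree at most $\deg f$. Hence $f(x_m)$ is a linear recurrence sequence. If it had infinitely many zeros in $m_0+i+q\mathbb N$, it would vanish on a subprogression. Then $f$ would vanish on $Y_i$ by (a), a contradiction. ∎

## 3. Proof of Theorem A

Write $A=T/J$, where $T=k\langle X\rangle$ and $X$ is the given generating set. Finite presentation does not depend on the generating set, so $J$ is generated by finitely many homogeneous relations. We may assume that $A$ is infinite-dimensional. Fix $C\ge1$ with $\dim A_n\le C$ for all $n$. The characteristic plays no role until §3.4.

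We use one known combinatorial fact ([BBL, Proposition 2.174], in the form of [P2, Proposition 2.1]).

> For a finitely generated graded algebra of linear growth with a degree-lexicographic order, there is a finite set $\Theta$ of triples of words $(a,c,b)$ such that every normal word is $ac^mb$ for some $(a,c,b)\in\Theta$ and $m\ge0$.

We may assume that all the middle words $c$ have the same degree $d\ge1$. To arrange this, first replace any empty $c$ by a letter. Then let $d$ be a common multiple of the degrees of the middle words. Replace $(a,c,b)$ by the triples $(ac^i,c^e,b)$ with $e=d/\deg c$ and $0\le i<e$.

### 3.1. Two finiteness lemmas

**Lemma 2.** *Let $c$ be a word of degree $d$, and let $z$ act on $A$ by left multiplication by $c$. Then $c^CA$ is a finitely generated $k[z]$-module.*

*Proof.* Fix $(a,c_1,b)\in\Theta$. The $C+1$ elements $c^iac_1^{C-i}$, $0\le i\le C$, have the same degree. So they satisfy a nontrivial linear relation. Let $i_0$ be the least index with a nonzero coefficient.

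For $j,m\ge C$, multiply this relation on the left by $c^{j-i_0}$ and on the right by $c_1^{m-C+i_0}b$. This gives
$$c^jac_1^mb\in\operatorname{span}\{c^{j+u}ac_1^{m-u}b:1\le u\le C\}.$$
By induction on $m$, every $c^jac_1^mb$ with $j\ge C$ lies in $\sum_{m'<C}k[c]\,ac_1^{m'}b$.

The words $ac_1^mb$, taken over all triples and all $m$, span $A$. Hence the $k[z]$-module $c^CA$ is contained in a finitely generated one. Since $k[z]$ is Noetherian, it is finitely generated. ∎

The next lemma is standard; compare [P1, §3].

**Lemma 3.** *For each $n\ge1$, the right $A$-module $A_{\ge n}$ is finitely presented.*

*Proof.* There are finitely many words of degree at least $n$ whose proper prefixes all have degree less than $n$. They form a basis of $T_{\ge n}$ as a right $T$-module. Thus $T_{\ge n}/T_{\ge n}J$ is a free $A$-module of finite rank. It maps onto $A_{\ge n}$ with kernel $(J\cap T_{\ge n})/T_{\ge n}J$.

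The space $J\cap T_{\ge n}$ is spanned by products $u\rho v$ of degree at least $n$, where $u,v$ are words and $\rho$ is a defining relation. If $\deg u\ge n$, the product lies in $T_{\ge n}J$. Otherwise it is a right multiple of $u\rho v_0$, where $v_0$ is the shortest prefix of $v$ with $\deg(u\rho v_0)\ge n$. There are only finitely many such elements $u\rho v_0$. ∎

### 3.2. Placing all high degrees in one finite-dimensional module

Define the right $A$-module
$$P=\bigoplus_{(a,c,b)\in\Theta}c^CA.$$
On the summand indexed by $(a,c,b)$, we make three definitions:

- a homogeneous element $v$ is given the degree $\deg a+\deg v$;
- $z$ acts by $zv=cv$;
- the map $\pi:P\to A$ is given by $\pi(v)=av$.

Then $\pi$ is a homomorphism of graded right $A$-modules. The operator $z$ has degree $d$ and commutes with the right action of $A$. We do not need $\ker\pi$ to be stable under $z$.

By Lemma 2, $P$ is finitely generated over $k[z]$. Therefore
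$$W=P/(z-1)P$$
is a **finite-dimensional** right $A$-module. Write $v\mapsto\bar v$ for the projection $P\to W$.

**Proposition 4.** *There is $n_0\ge1$ with the following properties.*

1. *For $n\ge n_0$, the map $\pi:P_n\to A_n$ is surjective.*
2. *For $n\ge n_0$, the projection $P_n\to W$ is injective.*
3. *The kernel $Q$ of $\pi:P_{\ge n_0}\to A_{\ge n_0}$ is generated as a right $A$-module by finitely many homogeneous elements $g_1,\dots,g_s$.*

*Proof.* (1) A normal word of large degree is $ac^mb$ with $m\ge C$. It is the image of $c^mb$ in the corresponding summand.

(2) The kernel of $z$ on $P$ is a finitely generated $k[z]$-module killed by $z$, so it is finite-dimensional. Choose $n_0$ large enough that this kernel vanishes in degrees at least $n_0$.

Suppose that $(z-1)u\in P_n$, with $u\ne0$ and $n\ge n_0$. Let $u_i$ and $u_j$ be the lowest and highest nonzero homogeneous components of $u$. The component of $(z-1)u$ in degree $i$ is $-u_i\ne0$, so $i=n$. Its component in degree $j+d>n$ is $zu_j$, so $zu_j=0$. Since $j\ge n_0$, this is a contradiction.

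(3) The right $A$-module $P$ is generated by finitely many homogeneous elements. Every truncation of $A$ is finitely generated, so $P_{\ge n_0}$ is finitely generated too. It maps onto $A_{\ge n_0}$, which is finitely presented by Lemma 3. The kernel of a surjection from a finitely generated module onto a finitely presented module is finitely generated. As $Q$ is graded, its generators can be chosen homogeneous. ∎

Consequently $A_n\cong\overline{P_n}/\overline{Q_n}$ for $n\ge n_0$, and both spaces on the right lie in the fixed space $W$.

### 3.3. Linear dependence as a rank condition along an orbit

Fix $n_1\ge n_0$ that is at least $\deg(ac^Cb)$ and at least $\deg g_j+\deg(ab)$, for all $(a,c,b)\in\Theta$ and all $j$. We study the degrees
$$n=n_1+dm,\qquad m\ge0.$$
Taking $d$ consecutive values of $n_1$ covers all large degrees.

For each triple with $\deg(ab)\equiv n_1\pmod d$, there is a unique $e\ge C$ with $\deg(ac^eb)=n_1$. Form the word and the vector
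$$w(m)=ac^{e+m}b,\qquad u(m)=\overline{c^e}\cdot c^mb\in W,$$
where $c^e$ is taken in the summand of $P$ indexed by this triple. List these as $w_i(m)$ and $u_i(m)$, $1\le i\le p$. The list of words contains every normal word of degree $n$. The vector $u_i(m)$ is the projection of a lift of $w_i(m)$ to $P_n$.

Similarly, for each $j$ and each triple with $\deg g_j+\deg(ab)\equiv n_1\pmod d$, choose $e\ge0$ with $\deg g_j+\deg(ac^eb)=n_1$. Form the vector
$$v(m)=\overline{g_jac^e}\cdot c^mb\in W.$$
List these as $v_1(m),\dots,v_r(m)$. They span $\overline{Q_n}$, because $Q=\sum_jg_jA$ and the normal words span $A$.

By Proposition 4, for every $I\subseteq\{1,\dots,p\}$ the span of $\{w_i(m):i\in I\}$ in $A_n$ has dimension
$$\delta_I(m)=\operatorname{rank}\big((u_i(m))_{i\in I},v_1(m),\dots,v_r(m)\big)-\operatorname{rank}\big(v_1(m),\dots,v_r(m)\big).\tag{1}$$

Every vector in (1) has the form $\xi\cdot c^mb$, with $\xi,c,b$ independent of $m$. Let $R_c\in\operatorname{End}_kW$ be right multiplication by $c$, and put
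$$x_m=(R_c^m)_{(a,c,b)\in\Theta}\in(\operatorname{End}_kW)^{\Theta}.$$
The sequence $x_m$ is an orbit of a linear map. Every vector in (1) is a fixed linear function of $x_m$.

### 3.4. Conclusion

Now assume $\operatorname{char}k=0$. By Lemma 1, the ranks in (1) eventually equal the generic ranks along a periodic train. Hence **every $\delta_I$ is eventually periodic**. Taking $I=\{1,\dots,p\}$ shows that $\dim A_n$ is eventually periodic.

To identify the normal words, we also need to control the order.

**Lemma 5.** *Suppose $\deg c=\deg c'>0$ and $\deg(ab)=\deg(a'b')$. Then the outcome of comparing $ac^mb$ with $a'c'^mb'$ (smaller, equal or larger) is the same for all large $m$.*

*Proof.* Distinct words of equal degree are compared at their first differing letter. If the infinite words $accc\cdots$ and $a'c'c'c'\cdots$ differ, their first difference decides the comparison for all large $m$.

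Suppose they coincide, and say $\deg a\le\deg a'$. Then $a'=ay$, where $y$ is a prefix of $ccc\cdots$. The words $a'c'^m$ and $ac^my$ are prefixes of the same infinite word and have the same degree, so they are equal. The comparison therefore reduces to that of $b$ with $yb'$. ∎

So for each $i$, the set $I_i=\{j:w_j(m)<w_i(m)\}$ is independent of $m$ for large $m$.

Since $A$ is graded, a word fails to be normal exactly when it is a combination of smaller normal words of the same degree. All such words occur in our list. Thus, for large $m$,
$$w_i(m)\text{ is normal}\iff\delta_{I_i\cup\{i\}}(m)>\delta_{I_i}(m).$$
This condition is eventually periodic in $m$. The set of normal words is therefore the union of a finite set and finitely many sets $\{ac^{e+qj}b:j\ge0\}$. Such a language is regular. This proves Theorem A. ∎

## 4. Proof of Theorem B

Without a grading, a relation $ch=hc^\alpha$ can multiply an exponent while preserving linear growth. We combine this with Minsky's encoding of several counters in one integer. Simulating counter machines by semigroup relations is classical; see [KS]. The point here is to keep the growth linear.

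### 4.1. The machine

There is a deterministic two-counter machine for which it is undecidable whether a given input leads to halting [M, Chapter 14]. Modify it so that it empties both counters before halting. Let $S$ be its finite set of states.

Encode the counter values $r_1,r_2$ by $2^{r_1}3^{r_2}$. For $p\in\{2,3\}$, an increment instruction becomes the rule $(i,m)\to(i',pm)$. An instruction that tests and decrements becomes the rules
$$(i,pm)\to(i',m),\qquad(i,pm+\beta)\to(i'',pm+\beta)\quad(0<\beta<p).$$
We obtain finitely many rules, each of the form
$$\tau:\quad(i_0,\alpha_0m+\beta_0)\longrightarrow(i_1,\alpha_1m+\beta_1)\qquad(m\ge0),$$
with $\alpha_\epsilon\ge1$ and $\beta_\epsilon\ge0$. The data $i_\epsilon,\alpha_\epsilon,\beta_\epsilon$ depend on $\tau$.

These rules define a directed graph $\Gamma$ on $S\times\mathbb N$. Each vertex has at most one outgoing edge, and $(\mathrm{halt},1)$ has none. So the property of reaching $(\mathrm{halt},1)$ is the same at both ends of any edge. A vertex therefore reaches $(\mathrm{halt},1)$ exactly when it lies in the same connected component, ignoring directions. Hence it is undecidable whether two vertices of $\Gamma$ lie in the same component.

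### 4.2. The algebra

The algebra $B$ has the following generators:

- a letter $c$;
- *left letters* $a_i$ for $i\in S$, and $a_\tau$ for each rule $\tau$;
- *right letters* $b$, and $b_\tau$ for each rule $\tau$;
- *heads* $h_{\tau,\epsilon}$ for each rule $\tau$ and $\epsilon\in\{0,1\}$.

For each $\tau$ and $\epsilon$, impose
$$a_\tau h_{\tau,\epsilon}=a_{i_\epsilon}c^{\beta_\epsilon},\qquad c\,h_{\tau,\epsilon}=h_{\tau,\epsilon}c^{\alpha_\epsilon},\qquad h_{\tau,\epsilon}b=b_\tau.\tag{2}$$
For all generators $x$, left letters $\ell$, right letters $r$ and heads $h,h'$, impose
$$x\ell=0,\qquad rx=0,\qquad hh'=0.\tag{3}$$

**Linear growth.** In a nonzero word, a left letter can occur only first and a right letter only last. By the middle relation of (2), a head can be moved left across any power of $c$. So a word with two heads is zero. Also $c^uh_{\tau,\epsilon}c^v=h_{\tau,\epsilon}c^{\alpha_\epsilon u+v}$.

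Let $\alpha$ be the largest of all the $\alpha_\epsilon$. Every nonzero word of length at most $n$ then equals some $\ell hc^jr$ with $j\le\alpha n$, where each of $\ell,h,r$ may be absent. There are $O(n)$ such words. The algebra is infinite-dimensional, because killing all generators other than $c$ maps it onto $k[c]$.

**Lemma 6.** *We have $a_ic^nb=a_{i'}c^{n'}b$ in $B$ if and only if $(i,n)$ and $(i',n')$ lie in the same component of $\Gamma$.*

*Proof.* For both values of $\epsilon$, the relations (2) give
$$a_\tau c^mb_\tau=a_\tau c^mh_{\tau,\epsilon}b=a_\tau h_{\tau,\epsilon}c^{\alpha_\epsilon m}b=a_{i_\epsilon}c^{\alpha_\epsilon m+\beta_\epsilon}b.$$
So adjacent vertices give equal elements.

For the converse, label the following words by components of $\Gamma$.

| Word | Its label is the component of |
|---|---|
| $a_ic^nb$ | $(i,n)$ |
| $a_\tau c^mb_\tau$ | $(i_0,\alpha_0m+\beta_0)$, equivalently $(i_1,\alpha_1m+\beta_1)$ |
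| $a_\tau c^uh_{\tau,\epsilon}c^vb$ | $(i_\epsilon,\alpha_\epsilon u+\beta_\epsilon+v)$ |

No labelled word contains a monomial from (3). The only ways to apply a relation from (2) to a labelled word, in either direction, are the following, where $h=h_{\tau,\epsilon}$:
$$a_\tau hc^vb\leftrightarrow a_{i_\epsilon}c^{\beta_\epsilon+v}b,\qquad a_\tau c^{u+1}hc^vb\leftrightarrow a_\tau c^uhc^{\alpha_\epsilon+v}b,\qquad a_\tau c^uhb\leftrightarrow a_\tau c^ub_\tau.$$
Each of them produces a labelled word with the same label.

Consider the vector space whose basis is the set of components. Map the free algebra linearly to this space, sending each labelled word to its label and every other word to zero. By the preceding paragraph, this map kills the ideal generated by (2) and (3). It therefore factors through $B$, and it separates words with different labels. ∎

Thus the word problem of $B$ is undecidable.

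### 4.3. No regular basis and no rational growth series

Let $Y$ be any finite generating set of $B$. Choose a finitely generated subfield $k_0\subseteq k$ containing the coefficients needed to express $Y$ and the original generators in terms of each other. Then $B=B_0\otimes_{k_0}k$, where $B_0$ has the presentation (2), (3) over $k_0$. Linear independence and spanning of words in $Y$ can be tested in $B_0$. A finitely generated field is computable, so we can enumerate all polynomial relations over $k_0$ that hold among these generators.

Suppose that a regular language $L$ of words in $Y$ were a basis. Given any word, enumerate relations until one expresses it as a linear combination of elements of $L$. This search terminates and gives the unique coordinates of the word. That decides the word problem, a contradiction.

Suppose next that the growth series for $Y$ were rational. Then the dimension of the span of the words of length at most $n$ would be a computable function of $n$. We could find a basis of all linear relations among those words, by enumerating relations until the required rank is reached. This again decides the word problem. Theorem B follows. ∎

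## 5. Weighted trains and the proof of Theorem C

Let $E$ and $V$ be Noetherian schemes, and let $s,t:E\to V$ be continuous maps. Points need not be closed. A *train* of length $\ell$ is a sequence $e_0,\dots,e_{\ell-1}\in E$ with $t(e_j)=s(e_{j+1})$. It is *closed* if also $t(e_{\ell-1})=s(e_0)$. This is the notion of [OPS], with varieties replaced by their generic points and the twist absorbed into $t$. Trains are the paths in a directed graph with vertex set $V$ and edge set $E$.

**Theorem 7.** *Let $w:E\to\{0,\dots,N\}$ be a weight function. Assume that for each $e\in E$ we have $w\le w(e)$ on some nonempty open subset of $\overline{\{e\}}$. Assume that trains of every length exist, and let $M_\ell$ be the largest total weight of a train of length $\ell$. Then $\lambda=\lim M_\ell/\ell$ is the average weight of a closed train. In particular, $\lambda$ is rational.*

*Proof.* The limit exists because $M_\ell$ is subadditive. A closed train can be repeated, so its average weight is at most $\lambda$.

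For each $\ell$, choose a train of length $\ell$ and weight $M_\ell$. Fix a nonprincipal ultrafilter on the positive integers. For a constructible set $D\subseteq E$, let $\mu(D)$ be the ultralimit of the proportion of entries of the $\ell$-th train that lie in $D$. Then $\mu$ is finitely additive and $\mu(E)=1$. Put
$$f(e)=\inf\{\mu(D):D\text{ constructible},\ e\in D\}.$$

*Step 1: $\mu(D)=\sum_{e\in D}f(e)$.* This is the atomicity of measures on Noetherian spaces [Gi]; we include the argument. Finitely many distinct points can be separated by disjoint constructible sets. Hence
$$\nu(D)=\mu(D)-\sum_{e\in D}f(e)$$
is nonnegative, and it is finitely additive.

Suppose $\nu(E)>0$, and choose a minimal closed set $Z$ with $\nu(Z)>0$. It is irreducible; let $\eta$ be its generic point. Every constructible $D\ni\eta$ contains a nonempty open subset of $Z$, so $\nu(D)\ge\nu(Z)$ by minimality. But $\nu(D)\le\mu(D)-f(\eta)$, which can be made arbitrarily small. This contradiction shows that $\nu=0$. In particular, $f$ has total mass $1$ and countable support.

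*Step 2: conservation of flow.* Let $D\subseteq V$ be constructible. Along a train, the numbers of entries in $s^{-1}D$ and in $t^{-1}D$ differ by at most one. Hence $\mu(s^{-1}D)=\mu(t^{-1}D)$. Take the infimum over all $D$ containing a given vertex $v$. Such a set $D$ can avoid any finite set of other vertices, so Step 1 gives
$$\sum_{s(e)=v}f(e)=\sum_{t(e)=v}f(e).\tag{4}$$

*Step 3: $\sum_ef(e)w(e)\ge\lambda$.* Let $E'\subseteq E$ be finite. Choose disjoint constructible sets $D_e\ni e$, for $e\in E'$, with $w\le w(e)$ on $D_e$. Averaging the nonnegative function $N-w$ along our trains gives
$$N-\lambda\ \ge\ \sum_{e\in E'}\mu(D_e)\big(N-w(e)\big)\ \ge\ \sum_{e\in E'}f(e)\big(N-w(e)\big).$$
Now let $E'$ exhaust the support of $f$.

*Step 4: decomposition into cycles.* Enumerate the simple directed cycles $\gamma_1,\gamma_2,\dots$ in the support of $f$. Successively subtract from $f$ the largest multiple $c_j\mathbf 1_{\gamma_j}$ that leaves it nonnegative. The remainder $f'$ is nonnegative and summable, satisfies (4), and has no cycle in its support.

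Suppose $f'(e)>0$. Let $R$ be the set of vertices reachable from $t(e)$ within the support of $f'$, including $t(e)$ itself. Then $s(e)\notin R$, since there is no cycle. So positive flow enters $R$ and none leaves it. This contradicts the sum of (4) over $R$.

Thus $f=\sum_jc_j\mathbf 1_{\gamma_j}$. Write $w(\gamma_j)$ for the total weight of $\gamma_j$. Step 3 becomes
$$\sum_jc_j\big(w(\gamma_j)-\lambda|\gamma_j|\big)\ge0.$$
Every term is at most zero, and some $c_j$ is positive. That cycle $\gamma_j$ has average weight $\lambda$. ∎

### Finite systems have rational dimension

Let $F$ be finite, of order at most $h$, where $h\ge1$. Write $y=(y_1,\dots,y_n)$ and $R_i=k[y,\dots,\sigma^iy]$. Put
$$V=\operatorname{Spec}R_{h-1},\qquad E=\operatorname{Spec}R_h/(F).$$
Let $s$ be induced by the inclusion $R_{h-1}\subset R_h$, and $t$ by $\sigma:R_{h-1}\to R_h$. Writing $\kappa$ for residue fields, define
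$$w(e)=\operatorname{trdeg}\big(\kappa(e)/\kappa(s(e))\big)\le n.$$
On a dense open subset of $\overline{\{e\}}$, the fibres of $s$ have dimension $w(e)$. So $w\le w(e)$ there, as Theorem 7 requires. We show that $\sigma\text{-}\dim F=\lambda$.

Consider $k$-algebra homomorphisms $\varphi$ from $k\{y\}/[F]$ to fields. For such a $\varphi$, put $K_i=k(\varphi(y),\dots,\varphi(\sigma^iy))$. Every minimal prime of a subring is the contraction of a prime of the larger ring. Therefore
$$d_i=\max_\varphi\operatorname{trdeg}(K_i/k).$$

*Upper bound.* Given $\varphi$, let $e_j\in E$ be the kernel of $\varphi\sigma^j$ on $R_h/(F)$. These points form an infinite train, so trains of every length exist. The map $\varphi\sigma^j$ embeds $\kappa(s(e_j))$ in $K_{j+h-1}$. The image of $\kappa(e_j)$ generates $K_{j+h}$ over $K_{j+h-1}$. Hence
$$\operatorname{trdeg}(K_{j+h}/K_{j+h-1})\le w(e_j).$$
Summing gives $d_{\ell+h-1}\le nh+M_\ell$, so $\sigma\text{-}\dim F\le\lambda$.

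*Lower bound.* Repeat the closed train of Theorem 7 to get an infinite train $(e_j)$. We construct fields $L_0\subseteq L_1\subseteq\cdots$ with embeddings $\kappa(e_j)\to L_j$, starting from $L_0=\kappa(e_0)$.

Put $v=t(e_j)=s(e_{j+1})$. The field $\kappa(v)$ embeds in $L_j$ through $t$, and in $\kappa(e_{j+1})$ through $s$. Let $L_{j+1}$ be a compositum of these two extensions in which a transcendence basis of $\kappa(e_{j+1})/\kappa(v)$ stays algebraically independent over $L_j$. Then $\operatorname{trdeg}(L_{j+1}/L_j)=w(e_{j+1})$.

Let $\varphi_j:R_h\to\kappa(e_j)\to\bigcup_iL_i$ be the resulting ring homomorphisms. They kill $F$, and $\varphi_{j+1}=\varphi_j\sigma$ on $R_{h-1}$. Define a $k$-algebra homomorphism on $k\{y\}$ by $\varphi(\sigma^jy)=\varphi_j(y)$. Then $\varphi\sigma^j=\varphi_j$ on $R_h$, as one checks on $k$ and on the variables. So $\varphi$ kills $[F]$, and $K_{j+h}=L_j$. Consequently
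$$d_{\ell+h-1}\ge w(e_0)+\dots+w(e_{\ell-1})=\lambda\ell+O(1).$$
Thus $\sigma\text{-}\dim F=\lambda\in\mathbb Q$.

### All the stated values occur

Let $0\le\theta\le1$, and let $y$ be a single variable. Let $F_\theta$ consist of the monomials $\prod_{i\in I}\sigma^iy$ for which, for some $\ell\ge1$,
$$I\subseteq\{0,\dots,\ell-1\}\quad\text{and}\quad|I|>\lceil\theta\ell\rceil.$$
A sequence is a solution exactly when every $\ell$ consecutive entries include at most $\lceil\theta\ell\rceil$ nonzero ones, for every $\ell$. Hence $d_{\ell-1}\le\lceil\theta\ell\rceil$.

Every sequence supported on $\{i:\lfloor\theta(i+1)\rfloor>\lfloor\theta i\rfloor\}$ is a solution. Hence $d_{\ell-1}\ge\lfloor\theta\ell\rfloor$, and $\sigma\text{-}\dim F_\theta=\theta$.

If $\theta=p/q$, keep only the finitely many monomials with $\ell=q$. The lower bound still holds, and $d_{qj-1}\le pj$ for all $j\ge1$. So this finite system also has dimension $\theta$. Finally, adding an unconstrained variable increases the dimension by one. This completes the proof of Theorem C. ∎
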